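\documentclass[reqno]{amsart}
\usepackage{amsmath}

\newcommand{\qBin}[3]{\genfrac{[}{]}{0pt}{0}{#1}{#2}_{#3}}
\newcommand{\Z}{\mathbb{Z}}
\theoremstyle{plain}
\newtheorem*{lem}{Lemma}

\numberwithin{equation}{section}
\allowdisplaybreaks[3]

\begin{document}

\title[Variants of the Andrews-Gordon identities: a short proof]
{A Short Proof of the Berkovich-Paule Variants of the Andrews-Gordon Identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Berkovich-Paule variants of the Andrews-Gordon
identities, in both finite and infinite form and for all boundary parameters.
The key step is that adding one summation variable commutes with a three-term
difference operator, which takes two applications of the $q$-Pascal rule.
The polynomial Andrews-Gordon identities are obtained along the way, and the
same argument gives the $\vec M$ versions recently announced by Berkovich and Dhar.
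\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

For $a=0,1$, the Rogers-Ramanujan identities assert that
\begin{equation}
\sum_{t\ge0}\frac{q^{t^2+at}}{(q)_t}
=\frac{1}{(q^{1+a};q^5)_\infty(q^{4-a};q^5)_\infty},
\label{eq:RR}
\end{equation}
where $(z;q)_t=(z)_t=\prod_{j=0}^{t-1}(1-zq^j)$. Their polynomial refinements
involve $q$-binomial coefficients, which we define for all integers $n,m$ by
\begin{equation}
\qBin{n+m}{n}{q}=
\begin{cases}(q^{n+1})_m/(q)_m, & \text{if } m\ge0,\\
0, & \text{if } m<0.\end{cases}
\label{eq:bin}
\end{equation}
With this convention the $q$-Pascal rule
\begin{equation}
\qBin{n+m}{n}{q}-q^m\qBin{n+m-1}{n-1}{q}=\qBin{n+m-1}{n}{q}
\label{eq:pascal}
\end{equation}
holds without exception. It reads $0=0$ for $m<0$ and $1-1=0$ for $m=0$, while
for $m>0$ it amounts to $(1-q^{n+m})-q^m(1-q^n)=1-q^m$.

Garrett, Ismail and Stanton \cite{GIS} evaluated the series in \eqref{eq:RR}
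for every integer $a\ge0$, and Andrews, Knopfmacher and Paule \cite{AKP} found a
finite form of that evaluation. Berkovich and Paule \cite{BP1} recast the latter as
\begin{equation}
\sum_{t\ge0}q^{t^2-Mt}\qBin{L-t}{t}{q}
=e_M(1/q)\,e_{L-M}(q)+d_M(1/q)\,d_{L-M}(q),\quad 0\le M\le L,
\label{eq:AKP}
\end{equation}
where
\[
e_L(q)=\sum_{t\ge0}q^{t^2}\qBin{L-t}{t}{q},\qquad
d_L(q)=\sum_{t\ge0}q^{t^2+t}\qBin{L-t-1}{t}{q}
\]
are Schur's polynomials. Their main theorem \cite[(3.19)--(3.21)]{BP1} extends
\eqref{eq:AKP} and its limit $L\to\infty$ to the $\nu$-fold sums of the
Andrews-Gordon identities \cite{A1}. It appears below as
\eqref{eq:main1}--\eqref{eq:main3}.

We know of two proofs. The one in \cite{BP1} establishes recurrences for the
multisums by two telescopic expansions, which are matched after changing the
summation variables differently in each term. It also quotes the Andrews-Gordon
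identities and their polynomial versions, due to Foda and Quano \cite{FQ} and
Kirillov \cite{K} and, for general boundary parameters, to Berkovich, McCoy and
Schilling \cite{BMS}. The second proof \cite{BP2} cuts lattice paths in two. It
rests on a refinement of Bressoud's enumeration of paths by the relative heights
of their peaks \cite{Br}, and it is carried out for a special choice of the
boundary parameters.

We keep from \cite{BP1} the idea of expanding one solution of a recurrence in
terms of others and finding the coefficients by $q\to1/q$. The simplification
lies in the hard step, the recurrence itself. Once the outermost summation
variable is held fixed, the multisum is built by iterating a single-sum
operator, and this operator commutes with the recurrence. No telescoping and no
paths are needed, and the parameter $M$ plays no role in this step. Apart from
elementary properties of Gaussian polynomials, the only result we quote is
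Jacobi's triple product identity.

Section~\ref{sec:2} proves the commutation relation and the recurrences.
Section~\ref{sec:3} solves them and arrives at
\eqref{eq:main1}--\eqref{eq:main3}. Section~\ref{sec:4} records a generalization
that needs no further work and comments on related ideas. The Appendix locates
the non-zero terms of our sums.

\section{Operator analysis of the multisums}\label{sec:2}

Call a function $f:\Z^2\to\Z[q,q^{-1}]$ \emph{summable} if, for each $L\ge-1$,
only finitely many of the values $f(L,N)$ are non-zero. Fix an integer $a$ and
define
\begin{align}
(Sf)(L,N)&=f(L-1,N),\notag\\
(Rf)(L,N)&=f(L+1,N)+f(L-1,N)-q^Lf(L-1,N-1),\label{eq:ops}\\
(Tf)(L,N)&=q^{N^2+aN}\sum_{n\in\Z}\qBin{n+m}{n}{q}f(m,N-n),
\quad\text{where } m=L-2N-a.\notag
\end{align}
Since $(Tf)(L,N)=0$ for $m<0$, the operator $T$ reads $f(m,\cdot)$ only for
$m\ge0$. Hence $Tf$, $TS^{-1}f$ and $TRf$ are given by finite sums when $f$ is
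summable.

\begin{lem}
For every summable $f$,
\begin{equation}
RTf=STf+TS^{-1}f=TRf.
\label{eq:comm}
\end{equation}
\end{lem}

\begin{proof}
Fix $(L,N)$ and put $m=L-2N-a$ and $w=q^{N^2+aN}$. Passing from $(L,N)$ to
$(L+1,N)$ or to $(L-1,N-1)$ replaces $m$ by $m+1$, and
$q^Lq^{(N-1)^2+a(N-1)}=wq^{m+1}$. Therefore
\begin{align*}
(RTf-STf)(L,N)
&=w\sum_n\left\{\qBin{n+m+1}{n}{q}-q^{m+1}\qBin{n+m}{n-1}{q}\right\}f(m+1,N-n),\\
(TRf-TS^{-1}f)(L,N)
&=w\sum_n\left\{\qBin{n+m}{n}{q}-q^{m}\qBin{n+m-1}{n-1}{q}\right\}f(m-1,N-n),
\end{align*}
where each subtracted sum has been shifted by $n\to n-1$. By \eqref{eq:pascal},
the right-hand sides are $(TS^{-1}f)(L,N)$ and $(STf)(L,N)$, respectively.
\end{proof}

We now iterate $T$. Let $\nu\ge1$ and fix integers
\begin{equation}
a_1\le a_2\le\dots\le a_\nu\le1.
\label{eq:mono}
\end{equation}
For $\mathbf n=(n_1,\dots,n_\nu)$ write $N_i=n_i+\dots+n_\nu$, and let $\chi(P)$
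be $1$ or $0$ according as $P$ is true or false. For $b\ge0$ and $L\ge-1$ put
\begin{equation}
H_b(L,q)=H_b(L):=\sum_{\mathbf n\in\Z^\nu}\,\prod_{i=1}^\nu
q^{N_i^2+a_iN_i}\qBin{n_i+m_i}{n_i}{q},
\label{eq:H}
\end{equation}
where
\begin{equation}
m_0=L,\qquad m_i=m_{i-1}-2N_i-a_i-\chi(i>b).
\label{eq:m}
\end{equation}
The Appendix shows that this sum is finite. Note that $H_{\nu+1}=H_\nu$.

For any integers $L,N$, let $f_b(L,N)$ be the sum of the terms of \eqref{eq:H}
with $N_1=N$. Let $f'_b$ be the same function for $(a_2,\dots,a_\nu)$; if
$\nu=1$, this means $f'_b(L,N)=\delta_{N,0}$. By the finiteness just mentioned,
$f'_b$ and $f_b$ are summable. Take $a=a_1$ in $T$. Splitting off the factor
$i=1$ in \eqref{eq:H} gives the first of the relations
\begin{equation}
f_{b+1}=Tf'_b\quad(b\ge0),\qquad f_0=Sf_1,\qquad f'_0=Sf'_1.
\label{eq:build}
\end{equation}
The other two hold because $m_1,\dots,m_\nu$ are unchanged when $(L,b)=(L,0)$ is
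replaced by $(L-1,1)$. We claim that
\begin{equation}
Rf_b=f_{b-1}+f_{b+1},\qquad 1\le b\le\nu.
\label{eq:Rf}
\end{equation}
For $b=1$, the first equality in \eqref{eq:comm} gives
\[
Rf_1=RTf'_0=STf'_0+TS^{-1}f'_0=Sf_1+Tf'_1=f_0+f_2.
\]
For $2\le b\le\nu$, the relation $RT=TR$ and induction on $\nu$ give
\[
Rf_b=TRf'_{b-1}=T(f'_{b-2}+f'_b)=f_{b-1}+f_{b+1}.
\]
This proves \eqref{eq:Rf}.

Summing $f_0=Sf_1$ and \eqref{eq:Rf} over $N$, we find that $X_b=H_b$ satisfies,
for $L\ge0$,
\begin{equation}
\begin{cases}
X_0(L+1)=X_1(L),\qquad X_{\nu+1}(L)=X_\nu(L),\\
X_b(L+1)=X_{b-1}(L)+X_{b+1}(L)+(q^L-1)X_b(L-1),\quad 1\le b\le\nu.
\end{cases}
\label{eq:rec}
\end{equation}
The last term is absent at $L=0$. Thus a solution of \eqref{eq:rec} is determined
for all $L\ge0$ by $X_0(0),\dots,X_\nu(0)$.

\section{Variants of the Andrews-Gordon Identities}\label{sec:3}

From now on $0\le s,b\le\nu$, $p=2\nu+3$ and $x_+=\max(x,0)$. For $0\le M\le L$,
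the sums of Berkovich and Paule are
\begin{align}
F_{s,b}(L,M,q):=\sum_{\mathbf n\in\Z^\nu}
&q^{N_1^2+\dots+N_\nu^2+N_{s+1}+\dots+N_\nu-MN_1}\notag\\
&\times\prod_{i=1}^\nu
\qBin{n_i+L-2(N_1+\dots+N_i)-(i-s)_+-(i-b)_+}{n_i}{q}
\label{eq:F}
\end{align}
and $\tilde F_{s,b}(L,q):=F_{s,b}(L,0,q)$. As in \cite{BP1}, terms with
$n_\nu=-1$ may contribute when $s,b<\nu$. Comparison with \eqref{eq:H} shows that
\begin{equation}
F_{s,b}(L,M,q)=H_b(L-M,q)\quad\text{for}\quad a_i=\chi(i>s)-M\delta_{i,1},
\label{eq:FH}
\end{equation}
and these $a_i$ satisfy \eqref{eq:mono}. For $L\ge0$ and $L\equiv u+v\pmod2$ let
\begin{align}
B_{u,v}(L,q):=\sum_{j\in\Z}\Bigg\{&q^{2pj^2+j(p-2u)}
\qBin{L}{\frac{L+u-v}{2}-pj}{q}\notag\\
&-q^{(2j+1)(pj+u)}\qBin{L}{\frac{L-u-v}{2}-pj}{q}\Bigg\},
\label{eq:B}
\end{align}
and combine the two parities by setting
\begin{equation}
G_{s,b}(L,q)=G_{s,b}(L):=
\begin{cases}
B_{s+1,b+1}(L,q), & \text{if } L\equiv s+b\pmod2,\\
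B_{p-s-1,b+1}(L,q), & \text{otherwise.}
\end{cases}
\label{eq:G}
\end{equation}

We first check that $X_b=G_{s,b}$ solves \eqref{eq:rec}. This is a classical
computation (cf.\ \cite{BMS,BP2}), which we arrange around two symmetries. Put
$r=s+1$ and
\[
c(k)=\pm q^{(k-r)(k+r-p)/(2p)},
\]
with the sign $+$ if $k\equiv r,\,p-r$ and the sign $-$ if
$k\equiv-r,\,r-p\pmod{2p}$. For all other integers $k$ put $c(k)=0$. Then
\begin{equation}
c(p-k)=c(k),\qquad c(-k)=-q^kc(k).
\label{eq:sym}
\end{equation}
Let $h_k(L)$ be the Gaussian polynomial $\qBin{L}{(L+k)/2}{q}$ if
$k\equiv L\pmod 2$, and $0$ otherwise, so that $h_{-k}=h_k$. The substitutions
$k=\pm u-2pj$, with $u=r$ or $u=p-r$, turn \eqref{eq:G} into
\begin{equation}
G_{s,b}(L)=\sum_{k\in\Z}c(k)\,h_{k-b-1}(L),
\label{eq:Gc}
\end{equation}
which we also use to define $G_{s,\nu+1}$. For $L\ge0$, the familiar formulas
\[
\qBin{L+1}{j}{q}=\qBin{L}{j-1}{q}+q^j\qBin{L}{j}{q},\qquad
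(q^j-1)\qBin{L}{j}{q}=(q^L-1)\qBin{L-1}{j-1}{q}
\]
give
\begin{align}
h_k(L+1)&=h_{k-1}(L)+q^{(L+k+1)/2}h_{k+1}(L)\label{eq:h1}\\
&=h_{k-1}(L)+h_{k+1}(L)+(q^L-1)h_k(L-1).\label{eq:h2}
\end{align}
The second line of \eqref{eq:rec} follows from \eqref{eq:h2}. The substitution
$k\to p-k$ in \eqref{eq:Gc} shows that $G_{s,\nu+1}=G_{s,\nu}$. By \eqref{eq:h1},
\[
G_{s,0}(L+1)-G_{s,1}(L)=\sum_kc(k)\,q^{(L+k)/2}h_k(L)=0,
\]
because the summand is odd in $k$ by \eqref{eq:sym}. So \eqref{eq:rec} holds, and
the initial values are $G_{s,b}(0)=c(b+1)=\delta_{s,b}$.

Since a solution of \eqref{eq:rec} is determined by its values at $L=0$, we
conclude that, for any $a_i$ satisfying \eqref{eq:mono},
\begin{equation}
H_b(L,q)=\sum_{t=0}^\nu H_t(0,q)\,G_{t,b}(L,q),\qquad L\ge0.
\label{eq:exp}
\end{equation}
The Appendix shows that $\tilde F_{s,t}(0,q)=\delta_{s,t}$. Hence
\eqref{eq:exp} and \eqref{eq:FH} with $M=0$ yield the polynomial Andrews-Gordon
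identities
\begin{equation}
\tilde F_{s,b}(L,q)=G_{s,b}(L,q).
\label{eq:poly}
\end{equation}

Next we identify $H_t(0,q)$ in general. By \eqref{eq:bin}, replacing $q$ by $1/q$
multiplies the $i$th binomial in \eqref{eq:H} by $q^{-n_im_i}$. When $m_0=0$,
summation by parts gives
\[
-\sum_{i=1}^\nu n_im_i=\sum_{i=1}^\nu N_i(m_{i-1}-m_i)
=\sum_{i=1}^\nu N_i\bigl(2N_i+a_i+\chi(i>t)\bigr).
\]
Therefore
\begin{equation}
H_t(0,1/q)=\sum_{\mathbf n\in\Z^\nu}q^{N_1^2+\dots+N_\nu^2+N_{t+1}+\dots+N_\nu}
\prod_{i=1}^\nu\qBin{n_i-\sum_{j\le i}(2N_j+a_j)-(i-t)_+}{n_i}{q}.
\label{eq:dual}
\end{equation}
For the $a_i$ of \eqref{eq:FH}, the right-hand side is $\tilde F_{t,s}(M,q)$.
Inserting this in \eqref{eq:exp} and using \eqref{eq:poly}, we obtain the finite
identities of Berkovich and Paule: \emph{for $0\le s,b\le\nu$ and $0\le M\le L$,}
\begin{align}
F_{s,b}(L,M,q)&=\sum_{t=0}^\nu\tilde F_{t,s}(M,1/q)\,\tilde F_{t,b}(L-M,q)
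\label{eq:main1}\\
&=\sum_{t=0}^\nu G_{t,s}(M,1/q)\,\tilde F_{t,b}(L-M,q).
\label{eq:main2}
\end{align}

It remains to let $L\to\infty$ in \eqref{eq:exp}, which we do with $b=\nu$ and
coefficientwise in $q$. By the Appendix, only terms with all $n_i\ge0$ occur in
$H_\nu(L)$. Their binomials are polynomials in $q$ that tend to $1/(q)_{n_i}$,
and $\sum_i(N_i^2+a_iN_i)$ lies below any given bound for only finitely many
$\mathbf n$. So
\begin{equation}
\lim_{L\to\infty}H_\nu(L)=\sum_{n_1,\dots,n_\nu\ge0}
\frac{q^{\sum_i(N_i^2+a_iN_i)}}{(q)_{n_1}\cdots(q)_{n_\nu}}.
\label{eq:limH}
\end{equation}
Likewise the limit of \eqref{eq:Gc} may be taken termwise, and
$h_k(L)\to1/(q)_\infty$ along $L\equiv k\pmod2$. The map $k\to p-k$ preserves
$c(k)$. It exchanges the two parities, and also the two classes $\pm r$ modulo
$p$ that support $c$. Hence the sum of $c(k)$ over either parity equals
\[
\sum_{j\in\Z}c(r-pj)=\sum_{j\in\Z}(-1)^jq^{pj(j+1)/2-rj}
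=(q^r;q^p)_\infty(q^{p-r};q^p)_\infty(q^p;q^p)_\infty,
\]
where the last step is Jacobi's triple product identity \cite[Theorem~2.8]{A2}.
Thus
\begin{equation}
\lim_{L\to\infty}G_{s,\nu}(L)=P_s(q):=
\prod_{\substack{n\ge1\\ n\not\equiv0,\pm(s+1)\ (\mathrm{mod}\ p)}}\frac1{1-q^n}.
\label{eq:limG}
\end{equation}
With the $a_i$ of \eqref{eq:FH}, the limit of \eqref{eq:exp} is the infinite
identity of Berkovich and Paule: \emph{for $0\le s\le\nu$ and $M\ge0$,}
\begin{equation}
\sum_{n_1,\dots,n_\nu\ge0}
\frac{q^{N_1^2+\dots+N_\nu^2+N_{s+1}+\dots+N_\nu-MN_1}}{(q)_{n_1}\cdots(q)_{n_\nu}}
=\sum_{t=0}^\nu G_{t,s}(M,1/q)\,P_t(q).
\label{eq:main3}
\end{equation}
Both sides converge for $0<|q|<1$, so \eqref{eq:main3} also holds analytically.
When $G_{t,s}$ is written out by \eqref{eq:G}, formulas
\eqref{eq:main1}--\eqref{eq:main3} are (3.19)--(3.21) of \cite{BP1}; in the last
of these, the indices $s,s'$ used there are our $s+1,t+1$. The case $M=0$ of
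\eqref{eq:main3} gives the Andrews-Gordon identities.

\section{Concluding Remarks}\label{sec:4}

Formulas \eqref{eq:exp}, \eqref{eq:dual} and \eqref{eq:limH} were proved for all
$a_i$ subject to \eqref{eq:mono}. Taking $a_i=-M_i$, with integers
$M_1\ge\dots\ge M_\nu\ge0$, we get at once
\begin{equation}
\sum_{n_1,\dots,n_\nu\ge0}
\frac{q^{N_1^2+\dots+N_\nu^2-M_1N_1-\dots-M_\nu N_\nu}}{(q)_{n_1}\cdots(q)_{n_\nu}}
=\sum_{t=0}^\nu K_t(1/q)\,P_t(q),
\label{eq:vecM}
\end{equation}
where
\[
K_t(q)=\sum_{n_1,\dots,n_\nu\ge0}q^{N_1^2+\dots+N_\nu^2+N_{t+1}+\dots+N_\nu}
\prod_{i=1}^\nu\qBin{n_i+\sum_{j\le i}(M_j-2N_j)-(i-t)_+}{n_i}{q}.
\]
The study of such series was proposed in \cite{BP1}. Berkovich and Dhar \cite{BD}
state \eqref{eq:vecM} with $K_t$ expressed in $q$-supernomial coefficients by the
identity of Schilling and Warnaar \cite{SW}. They deduce it from a polynomial
identity with $\nu$ finitization parameters, whose proof they defer. We do not
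prove that polynomial identity in general, and \eqref{eq:vecM} does not require it.

The condition $M\le L$ in \eqref{eq:main1} is tacit in \cite[Section~3]{BP1}, and
it cannot be dropped. For $\nu=s=b=2$, $L=0$ and $M=1$, the sum \eqref{eq:F}
equals $1$, whereas $\tilde F_{t,2}(-1,q)=0$ for every $t$.

The operator $T$ is not new. Up to normalization it is the transform of Burge
\cite{Bu}, and on lattice paths it corresponds to the insertion of peaks
\cite{Br}; see also \cite{FLPW}. The relation $RT=TR$ is an elementary relative
of the fact that the time evolution of a quantum $Q$-system commutes with the
$q$-difference Toda Hamiltonians \cite{DK}. We are not aware of an earlier use of
\eqref{eq:comm} to derive the recurrences \eqref{eq:rec}.

\section{Appendix}

Here we prove the three facts about non-zero terms that were used above. Put
$\alpha_i=a_i+\chi(i>b)$, so that $\alpha_1\le\dots\le\alpha_\nu\le2$ and
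$m_{i-1}-m_i=2N_i+\alpha_i$. It follows that
\begin{align}
2(n_i+m_i)&=m_{i-1}+m_{i+1}+\alpha_{i+1}-\alpha_i,\qquad 1\le i<\nu,\label{eq:A1}\\
2(n_\nu+m_\nu)&=m_{\nu-1}+m_\nu-\alpha_\nu.\label{eq:A2}
\end{align}
Consider a non-zero term of \eqref{eq:H}, with $m_0=L\ge-1$. By \eqref{eq:bin},
we have $m_1,\dots,m_\nu\ge0$, and $n_i<0$ is possible only if $n_i+m_i\le-1$. So
\eqref{eq:A1} gives $n_i\ge0$ for $i<\nu$, and \eqref{eq:A2} gives
\begin{equation}
n_\nu\ge0\qquad\text{or}\qquad m_{\nu-1}+m_\nu\le\alpha_\nu-2\le0.
\label{eq:A3}
\end{equation}

\emph{Finiteness.} In the second case of \eqref{eq:A3} we have $m_\nu\le1$, so
$2n_\nu=m_{\nu-1}-m_\nu-\alpha_\nu\ge-4$. In both cases
$(L-\alpha_1)/2\ge N_1\ge\dots\ge N_\nu\ge-2$, and so \eqref{eq:H} is a finite sum.

\emph{Negative indices.} If $L\ge0$, the second case of \eqref{eq:A3} forces
$m_{\nu-1}=m_\nu=0$, $\alpha_\nu=2$ and $n_\nu=-1$. In particular, it does not
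occur when $b=\nu$ or $a_\nu\le0$.

\emph{Initial values.} Let $L=0$ and $a_i=\chi(i>s)$, so that $0\le\alpha_i\le2$.
Let $k$ be the number of non-negative $N_i$. Then $2N_i+\alpha_i$ is non-negative
for $i\le k$ and non-positive for $i>k$, whence
\[
0=m_0\ge\dots\ge m_k\le\dots\le m_\nu.
\]
If $k<\nu$, then $n_\nu<0$ and so $m_\nu=0$. In either case all the $m_i$ vanish,
that is, $2N_i=-\chi(i>s)-\chi(i>b)$ for $1\le i\le\nu$. This is solvable exactly
when $s=b$, and the solution $N_i=-\chi(i>s)$ contributes the term $1$. Hence
$\tilde F_{s,b}(0,q)=\delta_{s,b}$.

\end{document}
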